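\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Determinantal restriction formulas for flag varieties]
{Determinantal restriction formulas for flag varieties\\ and the patterns that admit them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 05E14, 68Q17}

\begin{abstract}
We extend the determinantal restriction formula of Lakshmibai, Raghavan and
Sankaran from the Grassmannian to every Schubert variety of the flag variety
that avoids one of the patterns $4123$, $3412$, $2341$, in equivariant
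cohomology and $K$-theory. A Giambelli formula follows. Unless the permanent
has polynomial size circuits, these three patterns and their subpatterns are
the only ones whose avoidance guarantees a determinantal formula of
polynomial size.
\end{abstract}
\maketitle

An equivariant Schubert class is determined by its restrictions to the torus
fixed points. For the Grassmannian, Lakshmibai, Raghavan and
Sankaran~\cite[Theorem~2]{lrs} wrote each restriction as a determinant, with
products of roots as entries, divided by a Vandermonde determinant. Their
expression is a factorial Schur function, compare~\cite{kt}, and it has a
$K$-theoretic form~\cite{in}. We ask which Schubert varieties $X(u)$ of the
flag variety have a formula of this kind.

We index so that $\dim X(u)=\ell(u)$; the Schubert polynomial of $X(u)$ is
then indexed by $w=w_0u$. Equivariant determinantal formulas are known for
two large classes. The first consists of the $u$ that avoid $3412$, so that
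$w$ is vexillary~\cite{fulton,hm}. The second consists of the $u$ that avoid
$123$, so that $w$ avoids $321$~\cite{bjs,cyy,act}. Non-equivariantly, there
are also determinants for a class defined by thirteen patterns~\cite{hjlm}.
When $u$ avoids $4123$, so that $w$ avoids $1432$, Fan and Guo~\cite{fg} gave
a sum over tableaux, but we know of no earlier determinant.

Our main result, Theorem~\ref{trestr}, is a restriction formula for all $u$
that avoid $4123$, $3412$ or $2341$. It has the same shape as the formula
of~\cite{lrs} and contains it. The case $3412$ recasts the known one. The
cases $4123$ and $2341$ are new, and each properly contains the
$123$-avoiding case. For instance, they cover every Schubert class of the
two-step flag varieties $\Fl(1,d;n)$ and $\Fl(d,n-1;n)$. From the restriction
formula we deduce a Giambelli formula, Theorem~\ref{tgiam}, which expresses
every $1432$-avoiding double Schubert polynomial as a single determinant.

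One would most like a formula for all $u$, or, failing that, the list of all
patterns that work. Theorem~\ref{trange} says that our list is complete: for
every pattern $\pi$ that is contained in none of the three, the restrictions
for $\pi$-avoiding $u$ are at least as hard to compute as the permanent. This
reduction is unconditional. To conclude from it that no small determinant
exists, one needs Valiant's conjecture~\cite{valiant} that the permanent has
no arithmetic circuits of polynomial size. The question of the circuit size
of Schubert polynomials was raised in~\cite{mq}. Hardness results for
structure constants, such as~\cite{hy}, concern a different problem.

The restriction formula comes from a resolution of $X(u)$ by one auxiliary
partial flag, tied by inclusions to both the fixed flag and the moving flag.
Resolutions of this general sort go back to Kempf and Laksov~\cite{kl};
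see~\cite{larson} for a systematic treatment. The new point is that such a
flag exists whenever $u$ avoids $4123$ or $2341$.

\section{The set up}\label{ssetup}
Our reference for the standard facts used below is~\cite{af}. Let
$b_1,\dots,b_n$ be the standard basis of $\C^n$, and $T$ the diagonal torus,
with weight $\eps_j$ on $b_j$. Put $E_q=\langle b_1,\dots,b_q\rangle$, and let
$B$ be the stabilizer of this flag. Let $\Fl$ be the variety of complete flags
$F_\bullet$ in $\C^n$. Its $T$-fixed points are the flags $e^v$, $v\in S_n$,
given by $F_p=\langle b_{v_1},\dots,b_{v_p}\rangle$. The Schubert variety
$X(u)=\overline{Be^u}$ is defined by the conditions
\[
\dim(F_p\cap E_q)\ge r_u(p,q):=\#\{i\le p : u_i\le q\}.
\]
We say that $u$ \emph{avoids} a permutation $\pi$ if no subsequence of
$u_1\cdots u_n$ is in the same relative order as $\pi$.

Write $[X(u)]|_v\in\mathbb Z[\eps_1,\dots,\eps_n]$ for the restriction to
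$e^v$ of the class $[X(u)]\in H_T^*(\Fl)$. Signs are as in~\cite{lrs}: the
class of a smooth subvariety restricts, at a fixed point on it, to the product
of the normal weights. The class $x_l=c_1(F_l/F_{l-1})$ restricts to
$\eps_{v_l}$. With $w_0=n\cdots21$ and $w=w_0u$, we have
\begin{equation}\label{eschub}
[X(u)]=(-1)^{\ell(w)}\Sch_w(x_1,\dots,x_n;\eps_n,\dots,\eps_1),
\end{equation}
where $\Sch_w(x;y)$ is the double Schubert polynomial. In $K$-theory we write
$t_j$ for the character of $T$ on $b_j$.

The Schubert classes of a partial flag variety $\Fl(d_1,\dots,d_r;n)$ pull
back to the $[X(u)]$ for which $u$ has ascents at most at $d_1,\dots,d_r$.
Pulling back preserves restrictions, so it is enough to work in $\Fl$.

A \emph{chain} is a sequence $(p_1,q_1),\dots,(p_n,q_n)$ of points of
$\{0,\dots,n\}^2$ that is weakly increasing in each coordinate. Points may
repeat, and we put
\[
e_k=\#\{k'<k:(p_{k'},q_{k'})=(p_k,q_k)\}.
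\]
Finally, $\Delta(z_1,\dots,z_r)=\prod_{i<j}(z_j-z_i)$.

\section{A Giambelli formula beyond the Grassmannian}\label{sgiam}
Let $u\in S_n$ avoid $4123$. We attach a chain to $u$. Draw a lattice path
from $(0,0)$ to $(n,n)$ by the following rule: from $(p,q)$ go to $(p+1,q)$ if
$u_{p+1}\le q$, and to $(p,q+1)$ otherwise. Let $I_j$ be the set of points
$(p,q)$ of the path with $p<j$ and $q\ge u_j$. It is a non-empty interval of
the path. Two of these intervals \emph{cross} if they meet and neither
contains the other.

A point of $I_j$ is \emph{good for $j$} if it lies in no interval that crosses
$I_j$, and the intervals $I_i\subseteq I_j$ that contain it are totally
ordered by inclusion. Good points exist, by Lemma~\ref{lgood}. Let $\gamma_j$
be the first one. The points $\gamma_1,\dots,\gamma_n$, sorted along the path,
form the \emph{chain of $u$}.

Let $c_r(F_p-E_q)$ be the term of degree $r$ in
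$\prod_{l\le p}(1+x_l)/\prod_{l\le q}(1+\eps_l)$. It is zero for $r<0$.

\begin{theorem}\label{tgiam}
Let $u$ avoid $4123$, and let $(p_k,q_k)_{1\le k\le n}$ be its chain. Then
\begin{equation}\label{egiam}
[X(u)]=(-1)^{\sum_k(e_k+p_k)}
\det\Bigl(c_{\,e_k+p_k-q_k+j}(F_{p_k}-E_{q_k})\Bigr)_{1\le k,j\le n}.
\end{equation}
The right sides of \eqref{eschub} and \eqref{egiam} are equal even as
polynomials in independent variables $x$ and $\eps$. If $u$ avoids $2341$,
then \eqref{egiam} holds in $H_T^*(\Fl)$ with the chain of $u^{-1}$ and with
$x$ and $\eps$ interchanged.
\end{theorem}

We deduce this from Theorem~\ref{trestr} in \S\ref{sgiamproof}.

\section{The restriction formula and its range}\label{srestr}
Given a chain, a permutation $v$, and a pattern $\pi\in\{4123,3412,2341\}$,
define polynomials $\phi_k(z)$ and quadrants $Q_k$ as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
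\pi&\phi_k(z)&Q_k\\ \hline
4123&\prod_{l\le p_k}(z-\eps_{v_l})\prod_{l>q_k}(\eps_l-z)
 &\{(i,j):i>p_k,\ j\le q_k\}\\
3412&\prod_{l>p_k}(\eps_{v_l}-z)\prod_{l>q_k}(\eps_l-z)
 &\{(i,j):i\le p_k,\ j\le q_k\}\\
2341&\prod_{l>p_k}(\eps_{v_l}-z)\prod_{l\le q_k}(z-\eps_l)
 &\{(i,j):i\le p_k,\ j>q_k\}
\end{array}
\]
Thus $\phi_k(\eps_{v_i})\ne0$ exactly when $(i,v_i)\in Q_k$. Obtain
$\Phi_k(z)$ from $\phi_k(z)$ by replacing each factor $\alpha-\beta$ by
$1-\beta/\alpha$, and then each $\eps_l$ by $t_l$.

\begin{theorem}\label{trestr}
Let $\pi\in\{4123,3412,2341\}$ and $u\in S_n$. There is a chain such that
\begin{equation}\label{erestr}
[X(u)]|_v=\frac{\det\bigl(\eps_j^{\,e_k}\,\phi_k(\eps_j)\bigr)_{1\le k,j\le n}}
{\Delta(\eps_1,\dots,\eps_n)}\qquad\text{for all }v\in S_n
\end{equation}
if and only if $u$ avoids $\pi$. For $\pi=4123$ one may take the chain of $u$,
and for $\pi=2341$ the chain of $u^{-1}$ with its two coordinates
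interchanged. For $\pi=3412$ one may take the chain given in \S\ref{s3412}.
With these chains we also have, in equivariant $K$-theory,
\begin{equation}\label{eK}
[\mathcal O_{X(u)}]|_v=\frac{\det\bigl(t_j^{\,k-1}\,\Phi_k(t_j)\bigr)_{1\le k,j\le n}}
{\Delta(t_1,\dots,t_n)}.
\end{equation}
\end{theorem}

If $u$ has ascents at most at $1$ and $d$, then every increasing subsequence
of length three starts with $u_1$, so $u$ avoids $4123$. Hence the theorem
covers all of $\Fl(1,d;n)$ and, symmetrically, all of $\Fl(d,n-1;n)$.

\begin{example}
The permutation $u=354162$ avoids $4123$, but contains $123$ and $3412$. Its
chain is $(0,1),(0,3),(1,4),(1,5),(4,5),(4,6)$. At $v=\id$, formula
\eqref{erestr} gives
\[
(\eps_4-\eps_1)(\eps_5-\eps_1)^2(\eps_6-\eps_1)(\eps_6-\eps_2)(\eps_6-\eps_3)(\eps_6-\eps_4).
\]
\end{example}

\begin{theorem}\label{trange}
Let $\pi$ be any permutation.
\begin{enumerate}
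\item If $\pi$ is one of $1$, $12$, $21$, $123$, $231$, $312$, $2341$, $3412$,
$4123$, then every $X(u)$ with $u$ avoiding $\pi$ has a formula
\eqref{erestr}.
\item Let $\pi$ be any other permutation. If the polynomials $[X(u)]|_{\id}$,
for $u\in S_n$ avoiding $\pi$, have arithmetic circuits over $\C$ of size
polynomial in $n$, then the permanent has circuits of polynomial size.
\end{enumerate}
\end{theorem}

Under Valiant's conjecture, part (2) rules out every quotient of determinants
or Pfaffians of polynomial size whose entries have polynomial size circuits.
The proof is in \S\ref{srange}.

\section{Proof of the Giambelli formula}\label{sgiamproof}
Fix $v$ and write $x_l$ for $\eps_{v_l}$. Put
$P(z)=\prod_l(z-\eps_l)=\prod_l(z-x_l)$. For a polynomial $f$, the sum
$\sum_sf(\eps_s)/P'(\eps_s)$ is the coefficient of $z^{-1}$ in the expansion
of $f/P$ at infinity. The matrix with entries
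\[
N_{sj}=(-1)^{n-j}\eps_s^{\,j-1}/P'(\eps_s)
\]
has determinant $1/\Delta(\eps)$, because
$\prod_sP'(\eps_s)=(-1)^{\binom n2}\Delta(\eps)^2$.

Multiply the matrix in \eqref{erestr} by $N$ on the right. For $\pi=4123$, the
$(k,j)$ entry of the product is the coefficient of $z^{-1}$ in
\[
(-1)^{j+q_k}\,z^{e_k+j-1}\,
\frac{\prod_{l\le p_k}(z-x_l)}{\prod_{l\le q_k}(z-\eps_l)},
\]
namely $(-1)^{e_k+p_k}c_{e_k+p_k-q_k+j}(F_{p_k}-E_{q_k})$. So the two sides of
\eqref{egiam} agree at every fixed point, and hence are equal. The case
$\pi=2341$ is the same computation with $x$ and $\eps$ interchanged.

The first coordinate of $\gamma_j$ is less than $j$. So at most $n-l$ rows of
\eqref{egiam} involve $x_l$, and the determinant has degree at most $n-l$ in
$x_l$. The same bound holds for $\Sch_w$. The monomials obeying these bounds
form a basis of $H_T^*(\Fl)$ over $\mathbb Z[\eps]$, and the identity of
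polynomials follows. \qed

\section{Proof of the restriction formula}\label{srestrproof}
Fix $\pi$ and a chain. Let $(\bar p_s,\bar q_s)$, $1\le s\le r$, be the
distinct points of the chain in order, with multiplicities $m_s$. Let $\Fl'$
be the variety of flags $0=V_0\subset V_1\subset\dots\subset V_r=\C^n$ with
$\dim V_s/V_{s-1}=m_s$. Define $Z\subseteq\Fl'\times\Fl$ by requiring, for all
$s$,
\[
\begin{array}{lll}
F_{\bar p_s}\subseteq V_{s-1},&V_s\subseteq E_{\bar q_s}&\text{if }\pi=4123,\\
V_s\subseteq F_{\bar p_s},&V_s\subseteq E_{\bar q_s}&\text{if }\pi=3412,\\
V_s\subseteq F_{\bar p_s},&E_{\bar q_s}\subseteq V_{s-1}&\text{if }\pi=2341.
\end{array}
\]
Say that $v$ \emph{fits} the chain if its dots $(i,v_i)$ can be matched
bijectively with $Q_1,\dots,Q_n$ so that each dot lies in its own quadrant.
Put
\[
D=n(n-1)-\sum_k(e_k+\deg\phi_k).
\]
The next proposition, proved in \S\ref{sgeom}, reduces Theorem~\ref{trestr} to
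combinatorics.

\begin{proposition}\label{pgeom}
Suppose that some permutation fits the chain. Then $Z$ is smooth and
irreducible of dimension $D$. Its image in $\Fl$ is a Schubert variety $X(u)$,
and $v$ fits if and only if $v\le u$ in Bruhat order. If $D=\ell(u)$, then
\eqref{erestr} and \eqref{eK} hold. Otherwise the right side of
\eqref{erestr} vanishes for all $v$.
\end{proposition}

In particular, \emph{if $u$ fits and $\ell(u)=D$, then \eqref{erestr} and
\eqref{eK} hold for $u$}. Indeed, the image then contains $X(u)$ and has
dimension at most $D$.

\begin{example}
Let $a_1<\dots<a_d$ index a Schubert variety of the Grassmannian, so that $u$
is $a_d\cdots a_1$ followed by the remaining values in decreasing order. Take
$\pi=4123$ and the chain consisting of $(0,a_1),\dots,(0,a_d)$ and $n-d$
copies of $(d,n)$. Then $u$ fits, and
$D=\sum_k(a_k-1)+\binom{n-d}2=\ell(u)$. The last $n-d$ rows in \eqref{erestr}
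vanish in the columns $v_1,\dots,v_d$. After cancelling their minor we are
left with
\[
\det\Bigl(\prod_{l>a_k}(\eps_l-\eps_{v_j})\Bigr)_{1\le k,j\le d}\Big/
\Delta(\eps_{v_1},\dots,\eps_{v_d}),
\]
which is \cite[Theorem~2]{lrs}.
\end{example}

\subsection{The patterns $4123$ and $2341$}
Let $u$ avoid $4123$, and keep the notation of \S\ref{sgiam}. Encoding a
permutation by intervals along a lattice path is a familiar device;
see~\cite{be}. The interval $I_j$ starts just after the vertical step to
$q=u_j$, and ends just before the horizontal step to $p=j$. So the starting
points are distinct and ordered like the values $u_j$, and the end points are
distinct and ordered like the positions $j$. Consequently
\begin{equation}\label{einv}
I_i\subsetneq I_j\iff i<j\text{ and }u_i>u_j.
\end{equation}
At a point $(p,q)$ of the path we have $u_1,\dots,u_p\le q$, so this point
lies in exactly $q-p$ intervals. Let $K_j$ be the set of points of $I_j$ that
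lie in no interval crossing $I_j$.

\begin{lemma}\label{lgood}
\begin{enumerate}
\item[(a)] $K_j$ is not empty.
\item[(b)] If $I_i\subseteq I_j$ and $I_i$ meets $K_j$, then
$K_i\subseteq K_j$.
\item[(c)] Some point is good for $j$.
\item[(d)] If $I_i\subseteq I_j$ and $\gamma_j\in I_i$, then
$\gamma_i=\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $I_i$ and $I_l$ cross $I_j$, with $i<j<l$, so that
$u_i<u_j<u_l$. We claim that they are disjoint. If not, $I_i$ contains the
first point $(p,u_l)$ of $I_l$, so $p<i$. The path left $(p,u_l-1)$
vertically, so $u_{p+1}\ge u_l$. Hence $p+1<i$, and $u_{p+1}u_iu_ju_l$ is a
pattern $4123$. This proves the claim.

If no $I_i$ with $i<j$ crosses $I_j$, then the first point of $I_j$ is in
$K_j$. Otherwise take the largest such $i$, and consider the point just after
the end of $I_i$. It lies in $I_j$. It is reached by a horizontal step, so no
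interval starts there. By the claim, it is in $K_j$.

(b) Let $I_h$ cross $I_j$ and meet $I_i$. It is not contained in $I_i$, since
it is not contained in $I_j$. It does not contain $I_i$, since it misses
$K_j$. So it crosses $I_i$, and therefore misses $K_i$.

(c) Use induction on the length of $I_j$. If no $I_i\subsetneq I_j$ meets
$K_j$, then any point of $K_j$ is good. Otherwise choose such an $I_i$ maximal
under inclusion, and a point $\gamma$ that is good for $i$. By (b),
$\gamma\in K_j$. An interval $I_h\subsetneq I_j$ through $\gamma$ cannot cross
$I_i$, and by maximality it cannot properly contain $I_i$. So it lies in
$I_i$, and $\gamma$ is good for $j$.

(d) Every interval through $\gamma_j$ either contains $I_j$ or belongs to the
totally ordered family of those inside $I_j$. Hence $\gamma_j$ is good for
$i$. Conversely, $\gamma_i\in K_j$ by (b). An interval $I_h\subseteq I_j$
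through $\gamma_i$ either lies in $I_i$ or contains $I_i$. Those of the first
kind are totally ordered because $\gamma_i$ is good for $i$. Those of the
second kind are totally ordered because they contain $\gamma_j$. Hence
$\gamma_i$ is good for $j$. As both are first good points, they coincide.
\end{proof}

Since $\gamma_j\in I_j$, the permutation $u$ fits its chain. Now
$\sum_k(q_k-p_k-1)$ counts the pairs $(i,j)$ with $i\ne j$ and
$\gamma_j\in I_i$. In such a pair, one of the two intervals contains the
other. If $I_i\subsetneq I_j$, then $\gamma_i\in I_j$ always, while by (d) we
have $\gamma_j\in I_i$ exactly when $\gamma_i=\gamma_j$. There are
$\sum_ke_k$ unordered pairs with $\gamma_i=\gamma_j$. So \eqref{einv} gives
\[
\sum_k(q_k-p_k-1)=\ell(u)+\sum_ke_k.
\]
As $\deg\phi_k=p_k+n-q_k$, this says that $D=\ell(u)$. This proves
\eqref{erestr} and \eqref{eK} for $\pi=4123$.

Inverting the permutations and interchanging the two coordinates exchanges the
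patterns $4123$ and $2341$, together with their quadrants. It preserves $D$
and lengths. So the case $\pi=2341$ follows.

\subsection{The pattern $3412$}\label{s3412}
Call $(p,q)$, with $1\le p,q<n$, \emph{essential} if $u_p\le q<u_{p+1}$ and
$u^{-1}(q)\le p<u^{-1}(q+1)$. By Fulton~\cite[\S\S3,~9]{fulton}, the
conditions at the essential points define $X(u)$, and if $u$ avoids $3412$
these points can be listed so that both coordinates weakly increase. Append
$(n,n)$ to the list. Form a chain by giving each point, as its multiplicity,
the increase of $r_u$ since the preceding point, starting from $0$. A point of
multiplicity zero imposes a redundant condition.

Then $\dim V_s=r_u(\bar p_s,\bar q_s)$, so $Z$ maps into $X(u)$. The fibre
over $e^u$ is the single flag $V_s=F_{\bar p_s}\cap E_{\bar q_s}$. Hence the
image is $X(u)$ and $D=\ell(u)$, and Proposition~\ref{pgeom} applies.

\subsection{The converse}
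Suppose that \eqref{erestr} holds for $u$ and some chain. The determinant is
non-zero at $v=u$, so $u$ fits. By Proposition~\ref{pgeom}, the image of $Z$
has class $[X(u)]$, so it is $X(u)$. Thus no permutation above $u$ fits. Fix a
matching of the dots of $u$ with the quadrants.

Let $\pi=4123$, and suppose that $h<i<j<l$ and $u_i<u_j<u_l<u_h$. Let $(p,q)$
and $(p',q')$ be the points matched with the dots $j$ and $h$. If $p\le p'$,
then $p<i$. In this case $(i,u_j)$ lies in the quadrant of the dot $j$, and
$(j,u_i)$ in that of the dot $i$. If $p>p'$, then $q\ge q'>u_l$. In this case
$(j,u_l)$ lies in the quadrant of the dot $j$, and $(l,u_j)$ in that of the
dot $l$. Either way a larger permutation fits, a contradiction. The case
$\pi=2341$ follows by inversion.

Let $\pi=3412$, and suppose that $h<i<j<l$ and $u_j<u_l<u_h<u_i$. Both
$(h,u_i)$ and $(i,u_h)$ lie in the quadrant of the dot $i$. By maximality,
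neither lies in that of the dot $h$. So the point matched with $h$ has $p<i$
and $q\ge u_h$. In the same way, the point matched with $j$ has $p'\ge j$ and
$q'<u_l$. Then $p<p'$ and $q>q'$, which is impossible in a chain. \qed

\section{An auxiliary flag computes the determinant}\label{sgeom}
We prove Proposition~\ref{pgeom}. A fixed point of $\Fl'\times\Fl$ consists of
an ordered partition $J=(J_1,\dots,J_r)$ of $\{1,\dots,n\}$ with $|J_s|=m_s$,
together with a permutation $v$. As the chain is monotone, this point lies on
$Z$ exactly when each dot $(i,v_i)$ with $v_i\in J_s$ lies in the quadrant of
$(\bar p_s,\bar q_s)$. By Borel's fixed point theorem, $e^v$ is therefore in
the image of $Z$ exactly when $v$ fits. In particular $Z$ is not empty.

Choosing first $V_\bullet$ and then $F_\bullet$, one subspace at a time,
exhibits $Z$ as a tower of Grassmann bundles. So $Z$ is smooth, projective and
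irreducible. Its image is $B$-stable, and is thus some $X(u)$.

To find the normal bundle, impose the conditions one at a time, first those
involving $E$ and then those involving $F$. Take conditions of the form
$V_s\subseteq C$ in increasing order of $s$, and conditions of the form
$C\subseteq V_{s-1}$ in decreasing order of $s$. On the locus already cut out,
the next condition is the vanishing of the natural map
\[
V_s/V_{s-1}\to\C^n/C,\qquad\text{respectively}\qquad C\to V_s/V_{s-1}.
\]
This section vanishes transversally, since its zero scheme is the pull-back,
under a fibre bundle, of a sub-Grassmann bundle. Hence $Z$ has codimension
$\sum_k\deg\phi_k$. Since $\dim\Fl'=\binom n2-\sum_ke_k$, we get $\dim Z=D$.
Moreover $[Z]$ restricts at $(J,v)$ to
$\prod_s\prod_{j\in J_s}\bar\phi_s(\eps_j)$, where $\bar\phi_s$ is the
polynomial $\phi_k$ belonging to $(\bar p_s,\bar q_s)$. This also holds at the
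fixed points off $Z$, where both sides vanish.

Let $\rho$ be the projection to $\Fl$. Localization on $\Fl'$ gives
\begin{equation}\label{eloc}
(\rho_*[Z])|_v=\sum_J\frac{\prod_s\prod_{j\in J_s}\bar\phi_s(\eps_j)}
{\prod_{s<s'}\prod_{i\in J_s,\,j\in J_{s'}}(\eps_j-\eps_i)}.
\end{equation}
In the matrix of \eqref{erestr}, the minor on the $s$th block of rows and the
columns $J_s$ is $\Delta(\eps_{J_s})\prod_{j\in J_s}\bar\phi_s(\eps_j)$. So
\eqref{eloc} is the Laplace expansion of the right side of \eqref{erestr}.

If $D>\ell(u)$, then $\rho_*[Z]=0$. Suppose that $D=\ell(u)$. The fibre of $Z$
over $e^u$ is then finite, so the stabilizer of $e^u$ in $B$, being connected,
fixes each of its points. Distinct points of the fibre would thus give
distinct open $B$-orbits in $Z$. Hence $Z\to X(u)$ is birational, and
\eqref{erestr} follows.

Schubert varieties have rational singularities~\cite{ram}, so in this case
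also $\rho_*[\mathcal O_Z]=[\mathcal O_{X(u)}]$. In the $K$-theoretic form of
\eqref{eloc}, the $\phi_k$ become the $\Phi_k$, and each $\eps_j-\eps_i$
becomes $1-t_i/t_j=(t_j-t_i)/t_j$. This contributes an extra factor
$t_j^{\dim V_{s-1}}$ for each $j\in J_s$. Since $\dim V_{s-1}+e_k=k-1$ for $k$
in the $s$th block, the same Laplace expansion gives \eqref{eK}. \qed

\section{Proof that the list of patterns is complete}\label{srange}
The nine permutations in Theorem~\ref{trange}(1) are the patterns contained in
$4123$, $3412$ or $2341$. So part (1) follows from Theorem~\ref{trestr}.

A permutation that avoids $132$ and $213$ consists of increasing runs, each
lying entirely above the next. If it also avoids $321$, it has at most two
runs. If it has at most two ascents as well, it is one of the nine. So any
other $\pi$ has at least three ascents, or contains $213$, $132$ or $321$. It
is therefore enough to prove the implication in (2) for each of the following
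classes of $u$: those with at most two ascents, those avoiding $213$, those
avoiding $132$, and those avoiding $321$.

\subsection{Two lemmas on circuits}
Everything below depends on an integer $m$, and we put $k=2m$. \emph{Small}
means bounded by a polynomial in $m$. A \emph{unit} is a non-zero constant
times a quotient of two products of a small number of non-zero linear forms. A
function is \emph{easy} if it is a unit times a polynomial of small degree
that has a small circuit.

By Strassen's theorem~\cite{strassen}, divisions can be eliminated from a
circuit for a polynomial at a cost polynomial in the size and the degree. So
an easy polynomial has a small circuit. It follows that an easy function which
is polynomial in certain variables stays easy when we substitute easy
functions for those variables. By interpolation, its coefficients with respect
to any one of them are easy too.

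For $\sigma\in S_k$ and $1\le i\le m$, put
$h_i(\sigma)=\#\{a\le2i:\sigma a\le m\}$. A function $\omega:S_k\to\C$ is a
\emph{ballot weight} if it vanishes whenever $h_i(\sigma)<i$ for some $i$, and
takes one fixed non-zero value whenever $h_i(\sigma)=i$ for all $i$. Let
$M=(M_{as})$ be a $k\times k$ matrix of variables. The next lemma is a form of
the hardness of mixed discriminants of rank two matrices, which is due to
Gurvits~\cite{gurvits}.

\begin{lemma}\label{lballot}
Suppose that $\sum_\sigma\sgn(\sigma)\,\omega(\sigma)\prod_aM_{a,\sigma a}$ is
easy for some ballot weights $\omega$. Then the permanent has circuits of
polynomial size.
\end{lemma}

\begin{proof}
Multiply $M_{as}$, for $s\le m$, by $\theta^{m+1-\lceil a/2\rceil}$. The term
of $\sigma$ acquires the factor $\theta^{\sum h_i(\sigma)}$. Taking the
coefficient of $\theta^{m(m+1)/2}$ leaves just the $\sigma$ with all
$h_i(\sigma)=i$. Up to a constant, their sum is
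$\Omega_1\wedge\dots\wedge\Omega_m\in\bigwedge^k(\C^m\oplus\C^m)$, where
$\Omega_i$ is the component in $\C^m\otimes\C^m$ of the wedge product of rows
$2i-1$ and $2i$.

Take these rows to be $(Y_i\mathbf a_i,-\mathbf c_i)$ and
$(\mathbf c_i,\mathbf a_i)$, with $\mathbf a_i,\mathbf c_i\in\C^m$ and $Y_i$ a
variable. Then
$\Omega_i=Y_i\,\mathbf a_i\otimes\mathbf a_i+\mathbf c_i\otimes\mathbf c_i$.
Up to a global sign we get
\[
\sum_{S\subseteq\{1,\dots,m\}}\det(R_S)^2\prod_{i\in S}Y_i,
\]
where row $i$ of $R_S$ is $\mathbf a_i$ for $i\in S$ and $\mathbf c_i$
otherwise.

Let $m=N^2$, index the rows by pairs $(r,s)$, and write
$\C^m=\C^N\oplus\bigoplus_{r=1}^N\C^{N-1}$. Let $\mathbf a_{rs}$ be the $s$th
basis vector of $\C^N$. Let $\mathbf c_{r1},\dots,\mathbf c_{rN}$ be the basis
vectors of the $r$th copy of $\C^{N-1}$, followed by their sum. Then
$\det R_S=\pm1$ if $S$ is the graph of a permutation, and $\det R_S=0$
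otherwise. So the sum is the permanent of $(Y_{rs})$.
\end{proof}

\begin{lemma}\label{lfree}
Let $z_s$ and $\eta_{bs}$, $1\le b,s\le k$, be variables. Let $G_\sigma$ be
polynomials and $\kappa_{as}$ units, none of them involving $\eta$. Suppose
that $L_a=\{a\}$ for all $a$, or that $L_a=\{a,\dots,k\}$ for all $a$. If
\[
\sum_{\sigma\in S_k}G_\sigma\prod_{a=1}^k\Bigl(\kappa_{a,\sigma a}
\prod_{b\in L_a}\prod_{s=1}^k(\eta_{bs}-z_{\sigma a})\Bigr)
\]
is easy, then so is $\sum_\sigma G_\sigma\prod_aM_{a,\sigma a}$.
\end{lemma}

\begin{proof}
Put $\eta_{bs}=z_s+\theta c_{bs}$, with new variables $c_{bs}$, and take the
coefficient of $\theta^{\sum|L_a|}$. When $\sigma a=s$, this replaces the
$a$th factor by $\kappa'_{as}\prod_{b\in L_a}c_{bs}$, where $\kappa'_{as}$ is
a unit. The equations $\kappa'_{as}\prod_{b\in L_a}c_{bs}=M_{as}$ are
triangular, and their solutions $c_{bs}$ are units. Substitute these.
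\end{proof}

\subsection{Rules for restrictions}
Let $x$ and $y$ be orderings of the same $n$ variables, with $x_i=y_{v_i}$.
Let $\xi_u(x,y)$ be $[X(u)]|_v$ with each $\eps_j$ replaced by $y_j$, and put
$\nu_u(x,y)=\xi_u(x,y)/\Delta(x)$. Write $u\oplus u'$ for the direct sum of
permutations. We use three standard rules; see~\cite{kk,af}.
\begin{enumerate}
\item[(R1)] If $\ell(uu')=\ell(u)+\ell(u')$, then
$\nu_{uu'}(x,y)=\sum_z\nu_u(z,y)\,\nu_{u'}(x,z)$, summed over all orderings
$z$.
\item[(R2)] We have
$\nu_{u\oplus u'}((x,x'),(y,y'))=\nu_u(x,y)\,\nu_{u'}(x',y')$ if $x$ is an
ordering of $y$. Otherwise the left side is zero.
\item[(R3)] We have $\xi_{u^{-1}}(x,y)=\xi_u(y,x)$. Up to a sign depending only
on $u$, $\xi_{w_0uw_0}(x,y)$ is $\xi_u$ evaluated at the reversals of $x$ and
$y$.
\end{enumerate}
Here (R1) is localization on the twisted product of $X(u)$ and $X(u')$, which
maps birationally onto $X(uu')$. Rule (R2) says that
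$X(u\oplus u')=X(u)\times X(u')$. Rule (R3) comes from exchanging the two flags
and from duality.

In each of the next three cases we assume that the restrictions at the identity
are easy on the class in question, and we verify the hypothesis of
Lemma~\ref{lballot}.

\subsection{At most two ascents}
Let $n=k^2+k$. Let $u'$ be $k,2k,\dots,k^2$ followed by the remaining values in
decreasing order. Then $X(u')$ is the smooth variety defined by
$F_a\subseteq E_{ak}$ for $a\le k$, and
$\xi_{u'}(z,\eps)=\prod_{a\le k}\prod_{l>ak}(\eps_l-z_a)$. Let
\[
u''=(2m,2m-2,\dots,2,\ 2m-1,\dots,3,1)\in S_k.
\]
The variety $X(u'')$ is defined by $\dim(F_m\cap E_{2i})\ge i$ for $i\le m$.
Lengths add in $u=u'(u''\oplus\id)$, and $u$ has at most two ascents. By (R1)
and (R2),
\[
\Delta(\eps_1,\dots,\eps_k)\,[X(u)]|_{\id}
=\sum_{\sigma\in S_k}\sgn(\sigma)\,H_\sigma\prod_{a\le k}\prod_{l>ak}(\eps_l-\eps_{\sigma a}),
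\]
where $H_\sigma=\xi_{u''}((\eps_1,\dots,\eps_k),(\eps_{\sigma1},\dots,\eps_{\sigma k}))$.
By Lemma~\ref{lfree} with $\eta_{bs}=\eps_{bk+s}$, the polynomial
$\sum_\sigma\sgn(\sigma)H_\sigma\prod_aM_{a,\sigma a}$ is easy.

Now set $\eps_s=0$ for $s\le m$ and $\eps_s=1$ for $m<s\le k$. If some
$h_i(\sigma)<i$, then the fixed point is off the Schubert variety, so
$H_\sigma=0$. Suppose that all $h_i(\sigma)=i$. The variety depends only on the
even members of the reference flag, so we may assume that $\sigma(2i)\le m$ for
all $i$. Then $F_m$ is the centre of the open cell of the Grassmannian Schubert
variety. Hence $H_\sigma$ is a product of normal weights $\eps_{s'}-\eps_s$
with $s\le m<s'$, and it specializes to $1$. So we have a ballot weight.

\subsection{The patterns $213$ and $132$}
By (R3) it suffices to treat $213$. If $w\in S_N$ avoids $231$, then
$u=w_0(w\oplus\id_N)\in S_{2N}$ avoids $213$. By \eqref{eschub},
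$[X(u)]|_{\id}$ is then $\pm\Sch_w(x;y)$ in independent variables. So it is
enough to work with $\Sch_w$ for $231$-avoiding $w$.

Write $|w|$ for the size of $w$, and $1\ominus w$ for $w$ preceded by a new
largest entry. The following standard identities are immediate from the pipe
dream formula:
\begin{gather*}
\Sch_{w\oplus1}=\Sch_w,\qquad
\Sch_{w\oplus21}=\Sch_w\sum_{l\le|w|+1}(x_l-y_l),\\
\Sch_{1\ominus w}=\Sch_w(x_2,x_3,\dots;y)\prod_{l\le|w|}(x_1-y_l).
\end{gather*}
The polynomial $\Sch_{1\ominus(\id_k\oplus w)}$ is symmetric in
$x_2,\dots,x_{k+1}$. Applying the divided differences
$\partial_k\cdots\partial_1$ to it gives
\begin{equation}\label{erec}
\Sch_{\id_k\oplus(1\ominus w)}=\sum_{s=1}^{k+1}
\frac{\prod_{l\le k+|w|}(x_s-y_l)}{\prod_{s'\le k+1,\ s'\ne s}(x_s-x_{s'})}\;
\Sch_{\id_k\oplus w}(x_1,\dots,\widehat{x_s},\dots;y).
\end{equation}

Let $w^{(k+1)}$ be empty, and for $a=k,\dots,1$ put
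\[
\tilde w^{(a)}=w^{(a+1)}\oplus\id_k\oplus21\oplus\dots\oplus21,\qquad
w^{(a)}=1\ominus\tilde w^{(a)},
\]
with $a/2$ summands $21$ if $a$ is even and none if $a$ is odd. The permutation
$w=\id_k\oplus w^{(1)}$ avoids $231$ and has size $O(k^2)$. Put
$N_a=k+|\tilde w^{(a)}|$. Let $D_a$ be the set of positions, in
$\id_k\oplus\tilde w^{(a)}$, of the descents of the newly added summands $21$.
Using \eqref{erec} $k$ times, we get
\[
\Sch_w=\sum_\sigma\prod_{a=1}^k
\frac{\prod_{l\le N_a}(x_{\sigma a}-y_l)\
\prod_{b\in D_a}(\delta_{ab}-x_{\sigma1}-\dots-x_{\sigma a})}
{\prod_{s\le k+a,\ s\notin\{\sigma1,\dots,\sigma a\}}(x_{\sigma a}-x_s)}.
\]
Here $\sigma$ runs over the injections with $\sigma a\le k+a$, and
$\delta_{ab}=\sum_{l\le a+b}x_l-\sum_{l\le b}y_l$.

Set $y_l=x_{k+l}$ for $l\le k$. Only the $\sigma\in S_k$ survive. The numbers
$a+b$ with $b\in D_a$ are distinct positions of $w$, all greater than $2k$, so
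the variables $x_{a+b}$ occur only through the $\delta$'s. By a triangular
substitution in these variables, we make the $\delta_{2i,b}$, $b\in D_{2i}$,
equal to $0,1,\dots,i-1$. The product of the denominators is
\[
\pm\sgn(\sigma)\,\Delta(x_1,\dots,x_k)\prod_a\prod_{k<s\le k+a}(x_{\sigma a}-x_s),
\]
with the first sign independent of $\sigma$.

We have $N_k\ge2k$ and $N_a\ge N_{a+1}+k$. So Lemma~\ref{lfree} applies with
$\eta_{bs}=y_{N_b-k+s}$, and shows that
\[
\sum_{\sigma\in S_k}\sgn(\sigma)\prod_aM_{a,\sigma a}
\prod_{i=1}^m\prod_{c=0}^{i-1}(c-x_{\sigma1}-\dots-x_{\sigma(2i)})
\]
is easy. Set $x_s=1$ for $s\le m$ and $x_s=0$ for $s>m$. The double product
becomes $\prod_i\prod_{c=0}^{i-1}(c-h_i(\sigma))$, which is a ballot weight.

\subsection{The pattern $321$}
We need a product formula for permutations with one descent. For product
formulas at the identity in greater generality, see~\cite{uw}.

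\begin{lemma}\label{lone}
Let $g=(f_1,\dots,f_r,f'_1,\dots,f'_s)$, with $f$ and $f'$ increasing. If
$z=(\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_s)$ is an ordering of $y$, then
\[
\xi_g(z,y)=\frac{\prod_a\prod_{l>f_a}(y_l-\alpha_a)\
\prod_b\prod_{l<f'_b}(\beta_b-y_l)}{\prod_{f_a<f'_b}(\beta_b-\alpha_a)}.
\]
\end{lemma}

\begin{proof}
For $g=\id$, both sides are $\Delta(y)$ if $z=y$ and zero otherwise. Every $g$
is reached from $\id$ by steps that exchange two values $f_a=j$ and $f'_b=j+1$.
By (R1), such a step acts on $\xi_g$ by $(1-s_j)/(y_{j+1}-y_j)$, where $s_j$
exchanges the $j$th and $(j+1)$st entries of $y$ and leaves $z$ alone. The only
factor that is not symmetric in these entries is
$(y_{j+1}-\alpha_a)(\beta_b-y_j)$. The operator sends it to $\beta_b-\alpha_a$,
as required.
\end{proof}

Put $L=3k$ and $N=L^2$. Let $g\in S_{L+N}$ be as in the lemma, with $r=L$ and
$f_b=b(L+1)$. For variables $\beta=(\beta_1,\dots,\beta_L)$ and
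$\zeta=(\zeta_1,\dots,\zeta_N)$, and for $\tau\in S_L$, the lemma gives
\[
\nu_g((\beta_\tau,\zeta),(\beta,\zeta))=\text{unit}\cdot\sgn(\tau)\prod_bB_b(\beta_{\tau b}),
\qquad B_b(z)=\prod_{bL-(L-b)<c\le bL}(\zeta_c-z).
\]
Here $\beta_\tau=(\beta_{\tau1},\dots,\beta_{\tau L})$, and the unit does not
depend on $\tau$. The polynomial $B_b$ has degree $L-b$, and the roots of all
the $B_b$ are distinct variables. By (R3), the permutation $g'=w_0gw_0$
satisfies
\[
\nu_{g'}((\zeta',\alpha_\sigma),(\zeta',\alpha))=\text{unit}\cdot\sgn(\sigma)\prod_aA_a(\alpha_{\sigma a}),
\]
where $A_a$ has degree $a-1$, and all the roots are distinct variables from
$\zeta'$.

From now on, let $f_a$ and $f'_b$ denote the positions of the letters
$\mathsf A$ and $\mathsf B$ in the word
\[
\mathsf A^k\,\mathsf B^k\,(\mathsf{AABB})^m\,\mathsf A^k\,\mathsf B^k,
\]
and let $g''=(f,f')\in S_{2L}$. Put
\[
u=(g'\oplus g)\,\bigl(\id_N\oplus(g'')^{-1}\oplus\id_N\bigr).
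\]
The permutation $g'\oplus g$ consists of four increasing blocks, of lengths
$N,L,L,N$, and the second factor shuffles the middle two. Together these two
form an increasing sequence, so lengths add. Blocks one and three form an
increasing subsequence of $u$, and so do blocks two and four. Hence $u$ avoids
$321$.

Name the variables $\eps=(\zeta',\alpha,\beta,\zeta)$, and put
$y=(\alpha,\beta)$. By (R1)--(R3) and Lemma~\ref{lone}, $[X(u)]|_{\id}$ is a
unit times the polynomial
\begin{multline*}
\sum_{\sigma,\tau\in S_L}\sgn(\sigma\tau)
\prod_a\Bigl(A_a(\alpha_{\sigma a})\prod_{l>f_a}(y_l-\alpha_{\sigma a})\Bigr)\\
\times\prod_b\Bigl(B_b(\beta_{\tau b})\prod_{l<f'_b}(\beta_{\tau b}-y_l)\Bigr)
\prod_{f_a>f'_b}(\beta_{\tau b}-\alpha_{\sigma a}).
\end{multline*}
We have $f_a=a$ for $a\le k$, and $f'_b=L+b$ for $b>2k$. So in a non-zero term,
$\sigma$ fixes the first $k$ indices and $\tau$ fixes the last $k$. For $a>2k$,
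set the roots of $A_a$ equal to $\alpha_1,\dots,\alpha_{a-1}$. For $b\le k$,
set the roots of $B_b$ equal to $\beta_{b+1},\dots,\beta_L$. In the remaining
non-zero terms, $\sigma$ and $\tau$ move only the middle $k$ indices.

The factors belonging to an outer index $a$ or $b$ multiply to a unit
independent of $\sigma$ and $\tau$, because each outer letter stands before, or
after, all the middle letters. For a middle index $a$, we have $\deg A_a\ge k$
and $f_a>2k$; so the factors $y_l-\alpha_{\sigma a}$ are non-zero. For a middle
index $b$, we have $\deg B_b\ge k$ and $f'_b\le L+k$; so the factors
$\beta_{\tau b}-y_l$ are non-zero. Renumber the middle indices as $1,\dots,k$,
and apply Lemma~\ref{lfree} twice, with $L_a=\{a\}$. We find that
\[
\sum_{\sigma,\tau\in S_k}\sgn(\sigma\tau)\prod_aM_{a,\sigma a}\prod_bM'_{b,\tau b}
\prod_{\lceil b/2\rceil<\lceil a/2\rceil}(\beta_{\tau b}-\alpha_{\sigma a})
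\]
is easy, where $M'$ is a second matrix of variables.

Set $\beta=\alpha$. A term survives only if
$\tau\{2i-1,2i\}=\sigma\{2i-1,2i\}$ for all $i$. Summing over these $\tau$
gives
\[
\Delta(\alpha)\sum_\sigma\sgn(\sigma)\prod_aM_{a,\sigma a}\prod_{i=1}^m
\frac{M'_{2i-1,\sigma(2i-1)}M'_{2i,\sigma(2i)}-M'_{2i-1,\sigma(2i)}M'_{2i,\sigma(2i-1)}}
{\alpha_{\sigma(2i)}-\alpha_{\sigma(2i-1)}}.
\]
Let the odd rows of $M'$ be the indicator vector of $\{1,\dots,m\}$, and the
even rows that of the complement. The $i$th fraction is then
$1/(\alpha_{s'}-\alpha_s)$ if $\sigma\{2i-1,2i\}=\{s,s'\}$ with $s\le m<s'$,
and it is zero otherwise. Multiplying by
$\prod_{s\le m<s'}(\alpha_{s'}-\alpha_s)/\Delta(\alpha)$ gives an easy
polynomial. In it, set $\alpha_s=0$ for $s\le m$ and $\alpha_s=1$ for $s>m$.
The weight of $\sigma$ becomes $1$ if all $h_i(\sigma)=i$, and $0$ otherwise.
This is a ballot weight, and Theorem~\ref{trange} is proved. \qed

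\section{Towards several forbidden patterns}
Theorem~\ref{trange} treats one forbidden pattern at a time. Its proof shows
hardness for every class that contains one of the four classes of
\S\ref{srange}, but we do not have a classification for arbitrary sets of
patterns. Such a classification must allow for further positive cases. For
example, the local complete intersection Schubert varieties form a pattern
class containing $4123$, $3412$ and $2341$, and yet their restrictions at the
identity are products of linear forms~\cite{uw}.

\end{document}
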